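\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}

\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\restr}{\!\restriction\!}
\newenvironment{txteq}
  {\begin{equation}\begin{minipage}[c]{0.82\textwidth}\em}
  {\end{minipage}\end{equation}\ignorespacesafterend}

\title{The fundamental group of a simplicial\\ complex with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the fundamental group of an arbitrary simplicial complex with
ends by infinite words and relators. This extends a theorem of Diestel and
Spr\"ussel on locally finite graphs to all degrees and all dimensions. A
loop turns out to be null-homotopic exactly when its projections to certain
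minors can all be filled from one locally finite supply of triangles. No
Borel condition can replace this criterion.
\end{abstract}

\section{Introduction}

In this paper we determine, in combinatorial terms, the fundamental group of
the space $|X|$ that consists of a connected simplicial complex $X$ and its
ends. We assume nothing about the dimension, the vertex degrees or the
cardinality of~$X$. If $X$ is locally finite, say a triangulated manifold or
Cayley complex, then $|X|$ is its Freudenthal compactification.

For finite $X$ the answer is the edge-path group, which has closed walks as
generators and triangles as relators. For a locally finite graph $G$ the
answer was found by Diestel and Spr\"ussel \cite[Theorem~15]{DS}. They showed
that $\pi_1(|G|)$ is the group of those reduced infinite words in the chords
of a topological spanning tree whose monotonic subwords converge, and that it
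embeds in an inverse limit of free groups. We remove both their hypotheses,
local finiteness and dimension one.

Neither can simply be dropped. For the graph $K_{\aleph_0,\aleph_1}$, the
description by chords is false for every choice of tree
(Example~\ref{bipartite}). In dimension two, the triangles can kill more than
their normal closure (Example~\ref{cylinder}). They can also kill less than
the finite quotients of $X$ suggest, so the embedding in an inverse limit is
lost (Theorem~\ref{analytic}).

Our description needs no tree. Let $G$ be the 1-skeleton of~$X$. For a finite
set $S$ of vertices, let $G_S$ arise from $G$ by contracting every component
of $G-S$. We define a group $W$ of reduced infinite closed walks, and
homomorphisms
\[
  \pi_1(|X|)\ \longleftarrow\ W\ \longrightarrow\ \varprojlim \pi_1(G_S),
\]
the first surjective and the second injective. Theorem~\ref{main} identifies
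the kernel of the first and the image of the second. The kernel is the main
point. A walk lies in it if and only if there is a single countable family of
triangles, with finitely many members at each vertex, such that the projection
of the walk to every $G_S$ is a product of conjugates of distinct members of
this family. We also obtain a form of the theorem in terms of chords, which
holds for all countable complexes and contains the theorem of~\cite{DS}
(Corollary~\ref{chords}).

Our criterion quantifies over an infinite object, the family of triangles.
Theorem~\ref{analytic} shows that this cannot be avoided. Even for a fixed
finite closed walk in a fixed locally finite graph, the sets of triangles that
make the walk null-homotopic form a complete analytic set.

Earlier combinatorial descriptions mostly concern dimension one. Goldbring and
Sisto~\cite{GS} recast the theorem of~\cite{DS} in nonstandard terms. Word
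calculi for one-dimensional continua are due to Fischer and Zastrow~\cite{FZ}
and to Dorfer, Thuswaldner and Winkler~\cite{DTW}. That loops in such continua
are determined by their projections to finite graphs was shown in
\cite{EK,CC06}, so for graphs the injectivity in our theorem is not new. In
higher dimensions, an embedding in an inverse limit is known for shrinking
wedges~\cite{MM}, trees of manifolds~\cite{FG} and certain tree-graded
spaces~\cite{BK}. That it can fail is known from quotients of Euclidean space
by solenoids \cite{Shrikhande,KR}. Closest to our work are the weighted
presentations of Bogley and Sieradski~\cite{BS}, who use infinite words and
infinite products of relators to study metric 2-complexes with a wild vertex.
Condition~(c) of Lemma~\ref{kernel} is in their spirit. We know of no earlier
description for arbitrary complexes with ends, nor of a criterion in terms of
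finite words that remains valid when the embedding fails.

Section~\ref{sec:terms} defines $|X|$ and provides an approximation lemma.
Section~\ref{sec:walks} introduces the group~$W$. In Section~\ref{sec:main} we
prove our theorems, apart from the lemma that identifies the kernel. Its proof
takes up Section~\ref{sec:kernel}.

\section{Terminology and basic facts}\label{sec:terms}

We follow \cite{Diestel} for graphs and \cite{Munkres} for simplicial
complexes. Paths and loops are topological, and homotopies of paths fix their
endpoints. Throughout, $X$ is a connected simplicial complex with 1-skeleton
$G$ and vertex set~$V$. The \emph{carrier} of a point of $X$ is the smallest
simplex containing it. We write $\Omega$ for the set of ends of~$G$, the
classes of rays that no finite vertex set separates, and put
$\hat V:=V\cup\Omega$. The letters $S$ and $S'$ always denote finite subsets
of~$V$. A simplex is \emph{at}~$S$ if it has a vertex in~$S$.

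Let $G_S$ be the multigraph whose vertices are the elements of $S$ and the
components of $G-S$, and whose edges are the edges of $G$ at~$S$. We give it
its CW topology. The contraction $p_S\colon G\cup\Omega\to G_S$ sends each end
to the component in which its rays have their tails. For $S\subseteq S'$ it
factors through a contraction $G_{S'}\to G_S$.

\begin{lemma}[{\cite[Theorem~2.2]{DK}}]\label{threads}
The map $x\mapsto (p_S(x))_S$ is a bijection from $\hat V$ to
$\varprojlim V(G_S)$.
\end{lemma}

\noindent
(The theorem cited deals with the elements of the limit that consist of
components only. Every other element clearly comes from a unique vertex.) When
we argue \emph{by compactness}, we use that an inverse system of non-empty
finite sets, indexed by the sets~$S$, has a non-empty limit.

For $u\in V(G_S)$ let $\xi_u\colon X\cup\Omega\to[0,1]$ be the function that is
affine on every simplex, and on $\hat V$ is the indicator function of
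$p_S^{-1}(u)$. For fixed $S$ these functions sum to~1. We define $|X|$ as
$X\cup\Omega$ with the coarsest topology making all the $\xi_u$ continuous.
This is a Hausdorff space. In it, $X$ is open and carries its metric topology,
while $\hat V$ is closed and is the inverse limit of the discrete spaces
$V(G_S)$. A map $f$ into $G\cup\Omega$ is continuous if all the maps
$p_S\circ f$ are.

For locally finite~$X$ we obtain the Freudenthal compactification. For graphs
we obtain the topology {\sc MTop} of~\cite{EndSpaces}. The finer topology
{\sc Top} of that paper gives a homotopy equivalent space, as one sees by
collapsing the outer thirds of all edges. Locally finite graphs with parallel
edges are covered by subdividing these.

A subspace $H$ of $|X|$ is \emph{standard} if it is closed and $H\cap X$ is a
subcomplex of~$X$. As in~\cite{DS}, we prove our results for all standard
subspaces. From now on we fix one, $H$, and a base point
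$x_0\in H\cap\hat V$.

The following version of simplicial approximation keeps control near the ends,
even if these are dominated by vertices.

\begin{lemma}\label{approx}
Let $K$ be $[0,1]$ or $[0,1]^2$, let $f\colon K\to H$ be continuous, and put
$O:=f^{-1}(X)$. There are a locally finite triangulation of $O$ and a
continuous map $g\colon K\to H$ with the following properties.
\begin{enumerate}[\rm (i)]
\item $g$ is simplicial on~$O$, and maps every $y\in O$ into the carrier
  of~$f(y)$.
\item $g=f$ outside~$O$. For every~$S$, every $y\in K\setminus O$ has a
  neighbourhood on which $\xi_C\circ g=1$, where $C=p_S(f(y))$.
\item For every $v\in V$, the set $g^{-1}(v)$ meets only finitely many
  simplices of~$O$.
\item $g$ is homotopic to $f$ in~$H$, relative to $f^{-1}(\hat V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The open sets $O_v:=\{y\in K\mid \xi_v(f(y))>0\}$ with $v\in V$ cover~$O$, and
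every point lies in only finitely many of them. As $K$ is separable, $O_v$ is
non-empty for only countably many~$v$. Enumerate these as $v_0,v_1,\dots$. For
$y\in O$ let $v(y)$ be the \emph{last} vertex of the carrier of $f(y)$ in this
enumeration. Choose an open ball $B_y\subseteq O_{v(y)}$ around~$y$, of radius
at most half the distance from $y$ to $K\setminus O$.

The open set $O$ has a locally finite triangulation. After subdividing, we may
assume that the closed star of each vertex $z$ lies in some ball $B_{y(z)}$
\cite[Theorem~16.4]{Munkres}. Put $g(z):=v(y(z))$. If $y$ lies in a simplex
with vertex~$z$, then $y\in O_{g(z)}$, so $g(z)$ is a vertex of the carrier of
$f(y)$. Hence $g$ extends to a simplicial map satisfying~(i). Outside $O$ put
$g:=f$.

For (ii), let $y_0\notin O$ and $S$ be given, and put $C:=p_S(f(y_0))$. Choose
$n$ so that $v_i\notin S$ for all $i>n$, and put $S':=S\cup\{v_i\mid i\le n\}$
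and $C':=p_{S'}(f(y_0))$. There is a $\delta>0$ such that
$\xi_{C'}\circ f>0$ on the $\delta$-ball around~$y_0$. Points of this ball
outside $O$ are mapped to ends in $C'\subseteq C$. If $y'\in O$ lies in the
ball, then the carrier of $f(y')$ has a vertex in~$C'$. This vertex has index
greater than~$n$, and hence so does $v(y')$. Thus $v(y')$ is not in~$S$, and is
equal or adjacent to a vertex of~$C$. So $v(y')\in C$.

Now let $y\in O$ satisfy $d(y,y_0)<\delta/2$, and let $z$ be a vertex of a
simplex containing~$y$. Then $d(y,y(z))<\frac12 d(y(z),y_0)$, which gives
$d(y(z),y_0)<\delta$ and hence $g(z)\in C$. This proves~(ii), and with it the
continuity of~$g$.

Since $g^{-1}(v)$ is a compact subset of~$O$, we have~(iii). For (iv) take
$(1-\tau)f+\tau g$ on $O$ and $f$ elsewhere. This homotopy is continuous,
because its composition with $\xi_u$ is
$(1-\tau)\,\xi_u\circ f+\tau\,\xi_u\circ g$.
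\end{proof}

\section{Infinite walks, and limits of free groups}\label{sec:walks}

Our \emph{letters} are the oriented edges of~$G$, the two orientations of an
edge being inverse to each other. A \emph{word} assigns letters to the elements
of a countable linearly ordered set of \emph{positions}, using each letter only
finitely often. We write $w^-$ for the inverse of a word~$w$, and $w\restr I$
for its subword formed by the orientations of the edges in a set~$I$. A
\emph{reduction} of $w$ is a linearly ordered set of disjoint pairs of
positions with inverse letters, such that the two positions of each pair are
adjacent once all earlier pairs are deleted. Then $w$ \emph{reduces to} the
word left after deleting all the pairs. A word with no non-empty reduction is
\emph{reduced}. Reductions of $w$ restrict to reductions of $w\restr I$.

\begin{lemma}[{\cite[Lemmas 12 and 13]{DS}}]\label{reduce}
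Every word $w$ reduces to a unique reduced word $r(w)$. We have $r(w)=r(w')$ if
and only if $r(w\restr I)=r(w'\restr I)$ for every finite set $I$ of edges.
\end{lemma}

We write $w\sim w'$ for $r(w)=r(w')$. The \emph{chain} of a word is the
possibly infinite integral 1-chain that counts, with signs, how often the word
uses each edge. Equivalent words have the same chain.

Call a word \emph{thin} if every vertex lies on the letters of only finitely
many positions. For thin~$w$, the subword $w\restr S$ formed by the edges at
$S$ is finite. It represents an element of the free group $F_S$ on the edges
at~$S$. Deleting letters defines homomorphisms $F_{S'}\to F_S$ for
$S\subseteq S'$. By Lemma~\ref{reduce}, thin words satisfy $w\sim w'$ if and
only if $w\restr S=w'\restr S$ in $F_S$ for all~$S$.

\begin{lemma}\label{limit}
Let $(w_S)$ be a family of finite words such that $w_{S'}\restr S=w_S$, letter
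by letter, whenever $S\subseteq S'$. If only countably many edges occur in these
words, there is a unique thin word $w$ with $w\restr S=w_S$ for all~$S$.
\end{lemma}

\begin{proof}
Identify the $k$th occurrence of a letter in $w_S$ with its $k$th occurrence in
$w_{S'}$, and take the resulting classes as positions. Any finitely many of
them occur in a common~$w_S$, and their order there does not depend on~$S$.
\end{proof}

Let $x,y\in\hat V$. A thin word $w$ is an \emph{$x$--$y$ walk} if, for
every~$S$, the word $w\restr S$ is an ordinary walk in $G_S$ from $p_S(x)$ to
$p_S(y)$, possibly of length zero. It is a walk \emph{in~$H$} if $x$, $y$ and
all its edges lie in~$H$. Walks can be cut anywhere:
\begin{txteq}\label{cut}
If an $x$--$y$ walk in $H$ is a concatenation $w_1w_2$ of words, there is a
unique $z\in H\cap\hat V$ such that $w_1$ is an $x$--$z$ walk and $w_2$ is a
$z$--$y$ walk.
\end{txteq}
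Indeed, the last vertices of the walks $w_1\restr S$ define $z$ by
Lemma~\ref{threads}. Each of them is the image of a point of $H\cap\hat V$, so
$z$ lies in the closed set~$H$.

A \emph{closed} walk is an $x_0$--$x_0$ walk, unless another base point is
indicated. If $w$ is a walk then so is $r(w)$, since $r(w)\restr S$ arises from
$w\restr S$ by cancellations. So the reduced closed walks in $H$ form a group
\[
  W=W(H,x_0)
\]
under the multiplication $(w,w')\mapsto r(ww')$.

We regard $\pi_1(G_S)$, based at $p_S(x_0)$, as a subgroup of~$F_S$. A family
of edges or finite words, with repetitions allowed, is \emph{thin} if it is
countable and every vertex lies on only finitely many of its members. Call
$(g_S)\in\varprojlim\pi_1(G_S)$ \emph{bounded in~$H$} if some thin family of
edges of $H$ contains every edge at least as often as any one of the reduced
words $g_S$ does.

\begin{lemma}\label{embed}
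The maps $w\mapsto w\restr S$ define an isomorphism from $W$ onto the group of
elements of $\varprojlim\pi_1(G_S)$ that are bounded in~$H$.
\end{lemma}

\begin{proof}
They define a homomorphism, which is injective by Lemma~\ref{reduce}. The image
of $w$ is bounded by the family of the edges of~$w$. Conversely, let $(g_S)$ be
bounded by some family. Consider the closed walks in $G_S$ that represent $g_S$
and use no edge more often than this family does. They form non-empty finite
sets, which restriction turns into an inverse system. By compactness and
Lemma~\ref{limit} there is a closed walk $w$ in $H$ with $w\restr S=g_S$ in
$F_S$ for all~$S$. Then $r(w)$ maps to $(g_S)$.
\end{proof}

It remains to find the relations. A \emph{triangle of~$H$} is a word of three
letters that runs once round a 2-simplex of~$H$. The obvious candidate for the
group of relations is generated by the words $r(utu^-)$, with $t$ a triangle
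and $u$ a walk from $x_0$ to its first vertex. This group is too small.

\begin{example}\label{cylinder}
Let $X$ be a triangulation of $S^1\times[0,\infty)$. Its boundary cycle is
null-homotopic in~$|X|$, but is not a product of conjugates of triangles
in~$W$.
\end{example}

\begin{proof}
The space $|X|$ is a disc. The chain of a product of conjugates of triangles is
a finite sum of boundaries, but our cycle is not null-homologous in~$X$.
\end{proof}

So we have to allow infinitely many triangles. Let us say that a family
$(t_j)_{j\in J}$ of triangles \emph{fills} a closed walk $w$ if for every $S$
there are \emph{distinct} indices $j_1,\dots,j_m\in J$ and elements
$c_1,\dots,c_m\in F_S$, with $m\ge0$, such that
\begin{equation}\label{fill}
  w\restr S=\prod_{i=1}^m c_i\,(t_{j_i}\restr S)\,c_i^{-1}\qquad\text{in }F_S.
\end{equation}
We require no compatibility between the expressions for different sets~$S$.

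\section{\boldmath Presenting $\pi_1(H)$ as a quotient of $W$}\label{sec:main}

Call a path $\alpha$ in $H\cap(G\cup\Omega)$ \emph{straight} if its endpoints
lie in $\hat V$ and it maps the closure of every component of
$\alpha^{-1}(G\setminus V)$ affinely onto an edge. These components are its
\emph{passes}. The oriented edges they traverse, in their natural order, form
the \emph{trace} of~$\alpha$.

\begin{lemma}\label{trace}
The traces of the straight paths from $x$ to $y$ in $H$ are precisely the
$x$--$y$ walks in~$H$. If $\alpha$ is straight, then $p_S\circ\alpha$ is
constant before, between and after the finitely many passes through edges
at~$S$.
\end{lemma}

\begin{proof}
Let $\alpha$ be straight. For $v\in V$, the uniformly continuous function
$\xi_v\circ\alpha$ changes by~1 on every pass through an edge at~$v$. So the
trace is thin. Outside the passes through edges at~$S$, the functions
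$\xi_u\circ\alpha$ with $u\in V(G_S)$ take only the values 0 and~1. They are
therefore constant on each of the remaining intervals. This gives the second
assertion, and shows that the trace is a walk.

Conversely, let $w$ be an $x$--$y$ walk in~$H$. Choose disjoint open
subintervals of $[0,1]$, one for each position of $w$ and ordered like these.
Let $\alpha$ traverse the letters of $w$ affinely on these intervals. Every
other point of $[0,1]$ splits $w$ into two words; map it to the point given
by~\eqref{cut}. Then $p_S\circ\alpha$ runs along $w\restr S$ with pauses, and
so is continuous. Hence $\alpha$ is continuous.
\end{proof}

The construction in our next proof is that of Cannon and Conner~\cite{CC00} for
the Hawaiian earring.

\begin{lemma}\label{null}
A straight loop $\alpha$ in $H$ whose trace $w$ satisfies $w\sim\emptyset$ is
null-homotopic in~$H$.
\end{lemma}

\begin{proof}
A \emph{pairing} of a word is a partition of its positions into pairs with
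inverse letters, no two of which interleave. A finite word is trivial in the
free group if and only if it has a pairing. Pairings of $w\restr S'$ restrict
to pairings of $w\restr S$, so by compactness $w$ has a pairing.

View $\alpha$ as defined on the boundary of a round disc~$D$. Given two paired
passes, join each point of one by a straight segment to the point of the other
that has the same image under~$\alpha$. Let $h$ map the segment to that image.
The segments for one pair form a \emph{band}, and different bands are disjoint.

Fix~$S$. Deleting the bands of the edges at $S$ leaves finitely many closed
convex \emph{regions}, possibly degenerate. The boundary of a region consists
of arcs of $\partial D$ on which $p_S\circ\alpha$ is constant, and of sides of
bands, whose two endpoints have the same image under~$\alpha$. So
$p_S\circ\alpha$ takes just one value where the region meets~$\partial D$. Let
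$h_S$ take this value on the region, and agree with $p_S\circ h$ on the bands
of the edges at~$S$. Then $h_S\colon D\to G_S$ is continuous and extends
$p_S\circ\alpha$.

For $S\subseteq S'$, every region for $S'$ and every band of an edge not at $S$
meets $\partial D$ and lies in a region for~$S$. Hence the maps $h_S$ commute
with the contractions, and $h_S=p_S\circ h$ on all bands. If $y\in D$ lies in
no band, Lemma~\ref{threads} gives a point $h(y)\in\hat V$ with
$p_S(h(y))=h_S(y)$ for all~$S$. Every neighbourhood of this point meets the
image of~$\alpha$, so it lies in~$H$. Now $h\colon D\to H$ extends~$\alpha$,
and it is continuous because every $p_S\circ h=h_S$ is.
\end{proof}

For every closed walk $w$ in $H$ choose a straight loop $\alpha_w$ with
trace~$w$. By Lemma~\ref{null}, straight loops with equivalent traces are
homotopic. So the class $\langle\alpha_w\rangle\in\pi_1(H,x_0)$ depends only on
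$r(w)$. The following lemma, to be proved in Section~\ref{sec:kernel}, says
when this class is trivial.

\begin{lemma}\label{kernel}
The following are equivalent for every closed walk $w$ in~$H$.
\begin{enumerate}[\rm (a)]
\item The loop $\alpha_w$ is null-homotopic in~$H$.
\item Some thin family of triangles of $H$ fills~$w$.
\item There are a closed walk $z\sim w$ in $H$ and a set of disjoint triangles
  of $H$ in~$z$, each occupying three consecutive positions, whose deletion
  from $z$ leaves a word $z^\circ\sim\emptyset$.
\end{enumerate}
\end{lemma}

Here, then, is our main result.

\begin{theorem}\label{main}
Let $X$ be any connected simplicial complex, let $H$ be a standard subspace
of~$|X|$, and let $x_0$ be a vertex or end in~$H$. Let $W$ be the group of
reduced closed walks in $H$ based at~$x_0$.
\begin{enumerate}[\rm (i)]
\item The map $w\mapsto\langle\alpha_w\rangle$ is an epimorphism
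  $W\to\pi_1(H,x_0)$. Its kernel consists of the walks that are filled by a
  thin family of triangles of~$H$. If $H$ contains no 2-simplex, it is an
  isomorphism.
\item The maps $w\mapsto w\restr S$ embed $W$ in $\varprojlim\pi_1(G_S)$. The
  image consists of the elements that are bounded in~$H$.
\end{enumerate}
\end{theorem}

\begin{proof}
Concatenating straight loops concatenates their traces, so the map in (i) is a
homomorphism. Given any loop $f$ in $H$ at~$x_0$, Lemma~\ref{approx} provides a
homotopic loop $g$ that is straight. By Lemma~\ref{trace} its trace is a closed
walk, so our map is surjective. Its kernel is given by Lemma~\ref{kernel}. The
empty family fills $w$ only if $w\sim\emptyset$, which gives the last assertion
of~(i). Part (ii) is Lemma~\ref{embed}.
\end{proof}

Let us translate the theorem into the language of chords. A \emph{topological
spanning tree} of $H$ is an arc-connected standard subspace
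$T\subseteq H\cap(G\cup\Omega)$ that contains $H\cap\hat V$ but no circle. Its
\emph{chords} are the edges of $H$ not in~$T$. Write $\tilde w$ for the subword
of a word $w$ formed by its chords. A subword is \emph{monotonic} if its
positions form an infinite increasing or decreasing sequence. It
\emph{converges} if there is an end $\omega$ such that, for every~$S$, all but
finitely many of its letters lie in the component $p_S(\omega)$. Let $W_T$ be
the group of reduced words in the chords whose monotonic subwords all converge.

\begin{corollary}\label{chords}
Let $T$ be a locally arc-connected topological spanning tree of~$H$.
\begin{enumerate}[\rm (i)]
\item The map $w\mapsto r(\tilde w)$ is an isomorphism $W\to W_T$. Thus
  $\pi_1(H,x_0)$ is a quotient of~$W_T$, and is isomorphic to $W_T$ if $H$
  contains no 2-simplex.
\item Suppose that $X$ is locally finite. Then $c\in W_T$ is trivial in
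  $\pi_1(H,x_0)$ if and only if there is a thin family $(t_j)$ of triangles of
  $H$ such that, for every finite set $I$ of chords, $c\restr I$ is a product
  of conjugates of words $t_j\restr I$ with distinct indices~$j$ in the free
  group on~$I$.
\end{enumerate}
\end{corollary}

In a locally finite graph, all topological spanning trees are locally
arc-connected \cite[Lemma~4]{DS}. So (i) contains the description of
$\pi_1(H)$ given in~\cite{DS}. The corollary also applies to $H=|X|$ whenever
$G$ has a normal spanning tree~$T_0$, as all countable connected graphs
do~\cite{Diestel}. Indeed, if $S$ is down-closed in~$T_0$, then the components
of $G-S$ and of $T_0-S$ have the same vertex sets. Hence the closure of $T_0$
is homeomorphic to~$|T_0|$, and is a tree of the required kind.

\begin{proof}[Proof of Corollary~\ref{chords}]
For $x,y\in H\cap\hat V$ let $xTy$ be the trace of the unique $x$--$y$ arc
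in~$T$, parametrized so as to be straight; for $x=y$ this is the empty word.
The walk $xTy$ uses no edge twice. The image of a loop in $T$ is a Peano
continuum without a circle, that is, a dendrite, and hence is
contractible~\cite{Nadler}. By Theorem~\ref{main} applied to~$T$, any two
$x$--$y$ walks in $T$ are therefore equivalent. Moreover:
\begin{txteq}\label{short}
For every compact $K\subseteq H\cap\hat V$ and every $S$ there is an
$S'\supseteq S$ such that $xTy\restr S$ is empty whenever $x,y\in K$ and
$p_{S'}(x)=p_{S'}(y)$.
\end{txteq}
Indeed, every point of $K$ has a basic neighbourhood $p_{S_i}^{-1}(u_i)$ in
$\hat V$ such that $xTy\restr S$ is empty for all $x,y\in K$ in it. For a
vertex take the singleton, and for an end use local arc-connectedness. Cover
$K$ by finitely many of these, and let $S'$ be the union of $S$ and
their~$S_i$.

(i) Let $w$ be a closed walk in~$H$, and consider a monotonic subword. Cut $w$
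at the supremum or infimum of its positions, and let $z$ be the point given
by~\eqref{cut}. For every~$S$, all but finitely many letters of the subword are
separated from the cut by no letter at~$S$, and so lie in $p_S(z)$. Thus $z$ is
an end and the subword converges to it. Hence $w\mapsto r(\tilde w)$ maps $W$
to~$W_T$. It is a homomorphism by Lemma~\ref{reduce}.

For injectivity, let $\varphi_S$ be the homomorphism from the free group on the
chords to $F_S$ that sends a chord $e$ from $u$ to $v$ to
$\big((x_0Tu)\,e\,(vTx_0)\big)\restr S$. If a closed walk $w$ contains only
finitely many chords, then $w\restr S=\varphi_S(\tilde w)$, since walks in $T$
with the same endpoints are equivalent. For arbitrary~$w$, choose $S'$
by~\eqref{short} for a set $K$ containing all the points of $\hat V$
on~$\alpha_w$. The letters at $S'$ divide the rest of $w$ into finitely many
walks, and the endpoints $x,y$ of each of these satisfy $p_{S'}(x)=p_{S'}(y)$.
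Replacing each by $xTy$ does not change $w\restr S$, and leaves only the chords
at~$S'$. Hence
\begin{equation}\label{formula}
  w\restr S=\varphi_S(\tilde w\restr S')\qquad\text{in }F_S.
\end{equation}
So $\tilde w\sim\emptyset$ implies $w\sim\emptyset$.

For surjectivity let $c\in W_T$. We first show the following.
\begin{txteq}\label{intervals}
For every~$S$, the positions of $c$ can be partitioned into finitely many
intervals, each of which is a single position or has all its letters in one
component of $G-S$.
\end{txteq}
Colour each position by the component containing its letter, giving every
position with a letter at $S$ a colour of its own. If there were infinitely
many maximal monochromatic intervals, we could choose a monotonic sequence of
them. The colour changes somewhere between any two of them, so $c$ would have a
monotonic subword whose colours are not eventually constant. This subword would
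not converge. This proves~\eqref{intervals}.

Let $K$ be the closure of the set consisting of $x_0$ and the vertices of the
letters of~$c$. By~\eqref{intervals}, $c$ is thin and every $p_S(K)$ is finite,
so $K$ is compact. For a finite set $P$ of positions of~$c$, let $w_P$ be the
closed walk that traverses the letters at $P$ in order, linking them to each
other and to $x_0$ by walks $xTy$. Given~$S$, choose $S'$ by~\eqref{short}, and
a partition as in~\eqref{intervals} for~$S'$.

We claim that $w_P\restr S$ is the same word $w_S$ for all $P$ that meet every
interval of this partition. An interval whose letters lie in one component of
$G-S'$ contributes nothing to $w_P\restr S$, and neither do the links within
it. For each of the other links $xTy$, the points $p_{S'}(x)$ and $p_{S'}(y)$
do not depend on~$P$. If $x'Ty'$ is the corresponding link for another set,
then $x'Ty'\sim(x'Tx)(xTy)(yTy')$. By~\eqref{short}, the words $x'Ty'\restr S$
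and $xTy\restr S$ are thus equal in~$F_S$. Neither repeats an edge, so they are
the same word, which proves the claim.

The words $w_S$ satisfy the hypotheses of Lemma~\ref{limit}. They define a
closed walk $w$ in $H$ with $\tilde w=c$, and $r(w)\in W$ maps to~$c$.

(ii) Let $c=r(\tilde w)$. If a family fills~$w$, then it satisfies the
condition in (ii): choose $S$ so that all chords in $I$ are at~$S$, and delete
the other letters from~\eqref{fill}. Conversely, let a family satisfy that
condition, and let $S$ be given. As $X$ is locally finite, we may
apply~\eqref{short} with $K=H\cap\hat V$, and the set $I$ of chords at $S'$ is
finite. For a chord $e\notin I$ from $u$ to~$v$, both $e\restr S$ and
$uTv\restr S$ are empty, so $\varphi_S(e)=1$. Hence
$\varphi_S(t_j\restr I)=\varphi_S(\tilde t_j)$, which is a conjugate of
$t_j\restr S$. By~\eqref{formula}, applying $\varphi_S$ to the expression for
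$c\restr I$ yields~\eqref{fill}.
\end{proof}

For uncountable graphs, the description by chords has to be given up.

\begin{example}\label{bipartite}
Let $G=K_{\aleph_0,\aleph_1}$ and $H=|G|$. For no topological spanning tree $T$
of $H$ does $w\mapsto r(\tilde w)$ map $W$ onto~$W_T$.
\end{example}

\begin{proof}
Let $A$ be the countable and $B$ the uncountable vertex class. Every vertex
lies on an edge of~$T$. As $T$ contains no 4-cycle, only countably many
vertices of $B$ lie on two. So some $a\in A$ is the only neighbour in $T$ of
infinitely many vertices $b_0,b_1,\ldots\in B$. Choose distinct
$a_0,a_1,\ldots\in A\setminus\{a\}$, and let $e_i$ be the chord from $b_i$
to~$a_i$. Since $G-S$ is always connected, $e_0e_1\ldots$ lies in~$W_T$.
Suppose it equals $r(\tilde w)$. The closed walk $w$ enters $b_i$ as often as
it leaves~$b_i$, so it uses the edge~$ab_i$. This holds for all~$i$, so $w$ is
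not thin, a contradiction.
\end{proof}

One might hope to simplify Theorem~\ref{main}(i) by dropping the word
`distinct' from the definition of filling. For locally finite~$X$, this would
say that $\pi_1(|X|)$ embeds in the inverse limit of the fundamental groups of
the finite 2-complexes obtained from the graphs $G_S$ by attaching the
triangles at~$S$. Failing that, one might ask only for a bound on the use of
each finite set of triangles separately. Both are Borel conditions on the set
of triangles, so our next theorem refutes them, along with every other
condition of this kind. For the complexity of homotopy in general Polish spaces
see Wu~\cite{Wu}.

\begin{theorem}\label{analytic}
There are a one-ended locally finite 2-complex, with 1-skeleton $G$ and set
$\D$ of 2-simplices, and a finite closed walk $c$ in~$G$, such that
\[
 \{\,\D'\subseteq\D\mid \alpha_c\text{ is null-homotopic in }|G\cup\D'|\,\}
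\]
is a complete analytic subset of $2^\D$. In particular, it is not a Borel set.
\end{theorem}

\begin{proof}
For any such complex the set is analytic. Indeed, a thin family is given by a
multiplicity function from the triangles to~$\N$. The pairs $(\D',m)$ for which
the function $m$ is supported on $\D'$ and fills $c$ form a closed set, whose
projection is our set by Theorem~\ref{main}.

Let $\Sigma$ be the set of finite sequences of natural numbers, and write $sn$
for the sequence $s$ followed by~$n$. A \emph{tree} is a non-empty subset of
$\Sigma$ closed under initial segments. The trees with an infinite branch form
a complete analytic set \cite[27.1]{Kechris}, which we shall reduce to ours.
The relators $\rho^3$ below are those of the dyadic solenoid.

Take a ray $R$ starting at~$x_0$, and attach an oriented 3-cycle at each of its
vertices. Label these cycles bijectively by symbols $a_{s,n}$ and $b_{s,n}$,
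for $s\in\Sigma$ and $n\in\N$. Each symbol also denotes the closed walk that
follows $R$ to its cycle, runs round it and returns. Put $c:=a_{\emptyset,0}$.
Let $\varepsilon_n:=1$ if $n$ is a square and $\varepsilon_n:=0$ otherwise, and
consider the relators
\begin{align*}
 \rho^1_{s,n}&=a_{s,n}\,a_{sn,0}^{-1},
   &\rho^3_{s,0}&=b_{s,0},\\
 \rho^2_{s,n}&=a_{s,n}\,a_{s,n+1}^{-1}\,b_{s,n}^{-\varepsilon_n},
   &\rho^3_{s,n+1}&=b_{s,n+1}\,b_{s,n}^{-2}.
\end{align*}
For each relator, run round its cycles as it prescribes, linking them
cyclically by shortest subpaths of~$R$. Attach a disc along this walk,
triangulated so that the result is simplicial. Every symbol occurs in only
finitely many relators, so each initial segment of $R$ meets only finitely many
discs. Our complex is therefore locally finite and has one end.

Fix one 2-simplex in the disc of each $\rho^1_{s,n}$. Given a tree~$\Theta$,
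obtain $\D_\Theta$ from $\D$ by deleting this simplex whenever
$sn\notin\Theta$. The map $\Theta\mapsto\D_\Theta$ is continuous. We show that
$\alpha_c$ is null-homotopic in $|G\cup\D_\Theta|$ if and only if $\Theta$ has
an infinite branch.

Suppose that $s_0=\emptyset,s_1,s_2,\dots$ is a branch, with
$s_{k+1}=s_kn_k$. The relators $\rho^3_{s_k,n}$ kill all $b_{s_k,n}$, and then
the relators $\rho^2_{s_k,n}$ identify all the~$a_{s_k,n}$. Finally,
$\rho^1_{s_k,n_k}$ identifies these with $a_{s_{k+1},0}$. So
$a_{s_k,0}\,a_{s_{k+1},0}^{-1}$ is a product of conjugates of the members of a
finite family of triangles from the discs of these relators. Different $k$ use
different discs, so the union of these families is thin. It fills~$c$, because
for every $S$ we have $a_{s_k,0}\restr S=1$ in $F_S$ once $k$ is large.

Conversely, suppose that $\alpha_c$ is null-homotopic. By
Lemma~\ref{kernel}(c), the chain of $c$ is the boundary of a possibly infinite
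integral 2-chain on~$\D_\Theta$. The inner edges of a disc force this 2-chain
to be constant on it, when the disc is oriented by its relator. Let $\mu_{sn}$,
$\nu_{s,n}$ and $\kappa_{s,n}$ be its values on the discs of $\rho^1_{s,n}$,
$\rho^2_{s,n}$ and $\rho^3_{s,n}$. Put $\mu_\emptyset:=1$ and
$\nu_{s,-1}:=\mu_s$. Note that $\mu_s=0$ for $s\notin\Theta$. Comparing
coefficients on the cycles $a_{s,n}$ and $b_{s,n}$ gives
\[
 \nu_{s,n}=\nu_{s,n-1}-\mu_{sn}\qquad\text{and}\qquad
 \kappa_{s,n}=2\kappa_{s,n+1}+\varepsilon_n\nu_{s,n}.
\]
Suppose that $\mu_s\ne0$ but $\mu_{sn}=0$ for all~$n$. Then $\nu_{s,n}=\mu_s$
for all~$n$, and hence
\[
 \kappa_{s,0}\equiv\mu_s\sum_{i=0}^k2^{i^2}\pmod{2^{(k+1)^2}}
\]
for all~$k$. For large $k$ the two sides differ by less than the modulus, so
they are equal. This is impossible, as the right side changes with~$k$. Thus
whenever $\mu_s\neq0$ there is an $n$ with $\mu_{sn}\ne0$. Starting from
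$s=\emptyset$, we obtain an infinite branch of~$\Theta$.
\end{proof}

The tree $\Theta=\{\emptyset\}$ shows explicitly how the embedding in the
inverse limit fails. Here $c$ is homotopic to every $a_{\emptyset,n}$, so it
dies in each of the finite quotients, but it is not null-homotopic. We leave
open for which complexes the embedding does hold.

We end this section with a remark on ordinary presentations. Let $X$ be a
locally finite graph, and let $H$ be connected and have an end without a
contractible neighbourhood. Diestel and Spr\"ussel expected that every
presentation of $\pi_1(H)$ has uncountably many relators. In fact it has at
least $2^{\aleph_0}$. The group $F_\infty$ of all reduced words over a
countably infinite alphabet has cardinality $2^{\aleph_0}$, embeds in
$\pi_1(H)$, and is not a free product of two groups neither of which is
finitely generated \cite[Corollary~17 and Lemma~20]{DS}. With
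$\lambda<2^{\aleph_0}$ relators we would have $\pi_1(H)=A*F$, with $F$ free and
$|A|\le\lambda+\aleph_0$. By Kurosh's theorem, $F_\infty$ would be a free
product of groups of cardinality at most $\lambda+\aleph_0$, and hence of
infinitely many non-trivial groups. Splitting these into two infinite sets
gives a contradiction.

\section{Proof of Lemma~\ref{kernel}}\label{sec:kernel}

The main task is to combine the unrelated expressions~\eqref{fill} into one
infinite word. We cannot apply compactness to them directly, since we have no
bound on the conjugating elements. The following form of van Kampen's lemma
(compare \cite[Chapter~V]{LS}) lets us dispense with these.

\begin{lemma}\label{vk}
Let $w$ be a finite word that is non-trivial in the free group, and is a
product of conjugates of $q_1^{\pm1},\dots,q_m^{\pm1}$, each index occurring
once. Then there are an index~$j$, a factorization $w=w_1ew_2$ with $e$ a
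letter, and a cyclic permutation $es$ of $q_j$ or~$q_j^-$, such that
$w_1s^-w_2$ is a product of conjugates of the $q_i^{\pm1}$ with $i\ne j$, each
index occurring once.
\end{lemma}

\begin{proof}
Consider a wedge of circles, one for each generator involved. By hypothesis
there is a map from a disc with $m$ holes to this wedge that spells $w$ on the
outer boundary and $q_j^{\pm1}$ round the $j$th hole. We may assume that this
map is transverse to the midpoints of the circles. Their preimage is then a
compact 1-manifold with one boundary point in each letter of
$w,q_1,\dots,q_m$.

If all its arcs that start on the outer boundary also ended there, they would
define a pairing of~$w$, and $w$ would be trivial. So some arc joins a letter
$e$ of $w$ to a hole, the $j$th say. Read the boundary of this hole as $es$,
starting with the letter in which the arc ends. Cutting along the arc gives a
disc with $m-1$ holes. The map is constant on the arc, so the new outer
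boundary is homotopic to $w_1s^-w_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{kernel}]
(a)$\Rightarrow$(b) Extend $\alpha_w$ to a map $f$ from a square $K$ to~$H$,
and apply Lemma~\ref{approx}. For every 2-simplex $\sigma$ of $O$ that $g$ maps
onto a 2-simplex, let $t_\sigma$ be the triangle spelled by $g$ round
$\partial\sigma$, in the orientation of~$K$. The family $(t_\sigma)$ is
countable, and it is thin by Lemma~\ref{approx}(iii). We show that it
fills~$w$.

Fix~$S$. Let $\sigma_1,\dots,\sigma_m$ be those $\sigma$ for which $t_\sigma$
has a vertex in~$S$, and let $K'$ be $K$ without their interiors. Extend $p_S$
to the simplices of $X$ not at~$S$, by sending each to the component of $G-S$
containing its vertices. Then $g_S:=p_S\circ g$ is defined on~$K'$. It is
continuous on $K'\cap O$, because the triangulation is locally finite. By
Lemma~\ref{approx}(ii) it is constant near every other point. So
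$g_S\colon K'\to G_S$ is continuous.

By Lemma~\ref{approx}(i) and~(ii), $g$ agrees with $\alpha_w$ on $\partial K$
outside the passes, and maps each pass into its edge. So $g_S$ differs from
$p_S\circ\alpha_w$ on $\partial K$ only in the finitely many passes through
edges at~$S$. On each of these, both maps run within the same edge between the
same endpoints. Hence $g_S$ represents $w\restr S$ on~$\partial K$. On
$\partial\sigma_i$ it spells $t_{\sigma_i}\restr S$.

Finally, $K'$ is a deformation retract of $K$ minus the barycentres of
the~$\sigma_i$. So $\partial K$ is, in $\pi_1(K')$, a product of conjugates of
$\partial\sigma_1,\dots,\partial\sigma_m$, each taken once. Applying $g_S$
gives~\eqref{fill}.

\medbreak

(b)$\Rightarrow$(c) Let a thin family $(t_j)$ fill~$w$. For an edge~$e$, let
$n(e)$ be the number of times $w$ uses~$e$, plus twice the number of $j$ for
which $t_j$ uses~$e$. These numbers are finite. The edges with $n(e)>0$ lie
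in~$H$, they are countable in number, and only finitely many are at any
given~$S$.

A \emph{marking} of a finite word $z$ in the edges at $S$ assigns disjoint
intervals of $z$ to some of the indices $j$ with $t_j\restr S\neq\emptyset$, so
that the interval for $j$ spells a cyclic permutation of $t_j\restr S$ or its
inverse. Write $z^\circ$ for the subword of unmarked positions. Let $Z_S$ be
the set of marked words $z$ such that
\begin{itemize}
\item $z$ is a closed walk in $G_S$ at $p_S(x_0)$ using every edge $e$ at most
  $n(e)$ times;
\item $z=w\restr S$ and $z^\circ=1$ in~$F_S$.
\end{itemize}
This set is finite. For $S\subseteq S'$, deleting the letters not at $S$ maps
$Z_{S'}$ to~$Z_S$, if we forget the marked intervals that become empty.

To see that $Z_S\ne\emptyset$, start with the unmarked word $z=w\restr S$ and an
expression~\eqref{fill} without empty factors. As long as $z^\circ\neq1$, apply
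Lemma~\ref{vk} to~$z^\circ$. Replace the resulting letter $e$ in $z$ by
$ess^-$, and mark $es$ with the resulting index~$j$. Since $e$ was unmarked,
the earlier marked intervals remain intervals. The new word is still a closed
walk in~$G_S$, because $es$ is a walk that returns to its first vertex. It
represents the same element of $F_S$ as before. In $z^\circ$ the letter $e$ has
been replaced by~$s^-$, so the new $z^\circ$ is a product of conjugates of the
$(t_i\restr S)^{\pm1}$ with $i$ still unused. The process therefore stops, with
$z^\circ=1$. The step for $j$ adds at most two occurrences of each edge
of~$t_j$, and no other letters. So the bounds $n(e)$ are respected.

By compactness we can choose compatible elements $z_S\in Z_S$. By
Lemma~\ref{limit} they are the restrictions of a closed walk $z$ in~$H$, and
$z\sim w$. The positions of $z$ inherit the marks. If an index $j$ is used,
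then for every $S$ containing the vertices of $t_j$ its positions form an
interval of $z_S$ that spells a triangle. Every position of $z$ occurs in such
a~$z_S$, so these three positions are consecutive in~$z$. The unmarked
positions form a word $z^\circ$ with $z^\circ\restr S=z_S^\circ=1$ in $F_S$ for
all~$S$. Hence $z^\circ\sim\emptyset$.

\medbreak

(c)$\Rightarrow$(a) By Lemma~\ref{null}, $\alpha_w$ is homotopic to
$\beta:=\alpha_z$. For each of the triangles in~(c), let $L$ be the closed
interval from the start of its first pass to the end of its third. As $\hat V$
is totally disconnected, $\beta$ is constant between these passes. So on $L$ it
runs once round a 2-simplex of~$H$, from some vertex $v_L$ back to~$v_L$. The
intervals $L$ have disjoint interiors. For $\tau\in[0,1]$ put
\[
 \beta_\tau(y):=
 \begin{cases}
   (1-\tau)\beta(y)+\tau v_L&\text{if $y$ lies in an interval $L$},\\
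   \beta(y)&\text{otherwise}.
 \end{cases}
\]
If $u\in V(G_S)$, then $\xi_u$ is constant on every simplex not at~$S$. As $z$
is thin, $\xi_u\circ\beta_\tau$ thus differs from $\xi_u\circ\beta$ on only
finitely many intervals~$L$, which do not depend on~$\tau$. Hence
$\xi_u(\beta_\tau(y))$ is continuous in $(y,\tau)$, and $(\beta_\tau)$ is a
homotopy in~$H$. The loop $\beta_1$ is straight and has
trace~$z^\circ\sim\emptyset$. By Lemma~\ref{null} it is null-homotopic, and
hence so is~$\alpha_w$.
\end{proof}

\end{document}
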